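\documentclass[reqno,a4paper]{amsart}
\usepackage{times,mathrsfs,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\mbr}{\mathbb{R}}
\newcommand{\mbc}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ra}{\mathscr{A}}
\newcommand{\rb}{\mathscr{B}}
\newcommand{\rc}{\mathscr{C}}
\newcommand{\rj}{\mathscr{J}}
\newcommand{\rp}{\mathscr{P}}
\newcommand{\rs}{\mathscr{S}}
\newcommand{\rt}{\mathscr{T}}
\newcommand{\Cc}{C_{\mathrm c}}
\newcommand{\Co}{C_0}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\csum}{{\textstyle\sum}^{\mathrm c}}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spe}{\mathrm{Sp_{ess}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hrho}{\widehat\rho_H}

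\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Invariant kernels, pure states, and many-body systems]
{Invariant kernels, pure states, and the spectral analysis of many-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damak and Georgescu showed that the Hamiltonian algebra of a many-body
system with creation and annihilation processes is graded by a
semilattice of locally compact abelian groups. They deduced an HVZ
theorem and the Mourre estimate with its best constant. We give short
self-contained proofs of these three results under the original
hypotheses. The grading comes from composing invariant integral
kernels, without Hilbert modules or crossed products. The best Mourre
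constant is read off from the value of the commutator in a pure state,
without induction over subsystems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
A many-body system in the sense of Damak and Georgescu \cite{DG} is a
family of $N$-body systems coupled by forces which may change the
number of particles. The configuration spaces form a semilattice $\cs$
of groups, and the Hamiltonians are the self-adjoint operators
affiliated to a $C^*$-algebra $\rc$ acting on
$\bigoplus_{X\in\cs}L^2(X)$. The central theorem of \cite{DG} and of
its first version \cite{DG0} says that $\rc$ is graded by $\cs$. Its
main consequences are a formula for the essential spectrum and, for
nonrelativistic Hamiltonians, the Mourre estimate.

In \cite{DG} the grading is reached in stages. The off-diagonal blocks
are shown to be imprimitivity bimodules between crossed products, their
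products are computed by factoring through a larger group, and a theory
of graded Hilbert modules carries the grading from the diagonal blocks
to the others. For the diagonal blocks the result is taken from
Mageira's thesis \cite{Ma}. The Mourre estimate is then proved by
induction over subsystems, as in the $N$-body case
\cite{PSS,FH,BG,ABG}. The inductive step rests on three results from
\cite{ABG}: the comparison of the best constants with and without a
compact error (\S7.2), the formula for the best constant of a tensor
sum (Theorem 8.3.6), and the reduction to atoms (Theorem 8.4.3).

\subsection{}
The proofs below use none of these results. They rest on two
observations.

The first is that the component of $\rc$ attached to a group $E$ is the
closure of a space of kernels: those invariant under $E$ and compactly
supported modulo $E$. Composing an $E$-kernel with an $F$-kernel gives
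an $(E\cap F)$-kernel, and the Stone--Weierstrass theorem supplies all
the density statements. Translations to infinity then separate the
components.

The second is that the best Mourre constant at energy $\lambda$ is the
minimum of the commutator over the states of energy $\lambda$ which
vanish on compact operators. The minimum is attained at a pure state. A
pure state of energy $\lambda$ consists of a bound state of a
subsystem, of energy $\mu$, moving with a momentum $k$ such that
$|k|^2+\mu=\lambda$. By the virial theorem the commutator has the value
$|k|^2=\lambda-\mu$ in it.

Section \ref{s:main} contains the statements. The grading is proved in
Section \ref{s:alg}, the HVZ theorem in Section \ref{s:hvz}, and the
Mourre estimate in Section \ref{s:mou}. The other topics of \cite{DG},
such as affiliation criteria, Pauli--Fierz generators and boundary
values of the resolvent, are not needed and are not treated here.

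\subsection{Notations}
We write lca for locally compact abelian, $O$ for the zero group, and
$K(\ch)$ for the compact operators on $\ch$. For spaces of operators,
$\ra\cdot\rb$ is the closed linear span of the products and $\csum$ is
the closure of a sum. A \emph{morphism} is a $*$-homomorphism.
Convergence in $\Cc(M)$ means uniform convergence with supports in a
fixed compact set, and density in $\Cc(M)$ refers to this convergence.

A $C^*$-algebra $\rc$ is \emph{graded} by $C^*$-subalgebras $\rc(E)$,
$E\in\cs$, if their sum is direct and dense and
$\rc(E)\rc(F)\subset\rc(E\cap F)$. A self-adjoint operator $H$ is
\emph{strictly affiliated} to $\rc$ if $\varphi(H)\in\rc$ for all
$\varphi\in\Co(\mbr)$ and the products $\varphi(H)T$ with $T\in\rc$
span a dense subspace of $\rc$. The set of eigenvalues of $H$ is
$\ev(H)$.

Only textbook results are used. Besides the Stone--Weierstrass and
Krein--Milman theorems and the GNS construction, we need the following
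facts \cite{Di}. An injective morphism of $C^*$-algebras is isometric.
The restriction of an irreducible representation to a closed ideal is
zero or irreducible. For $X$ locally compact, every nonzero irreducible
representation of $\Co(X;K(\ch))$ is unitarily equivalent to evaluation
at a point.

\subsection{Note}
The framework and the three theorems are due to Damak and Georgescu.
Two special cases of our kernel spaces occur in \cite[Lemma 4.1 and
Definition 4.7]{DG}; here they are used for all blocks and all
components at once. The role of compatibility of subgroups was
identified in \cite{Ma}. Strong limits of translations are a familiar
tool, see \cite{GI}, and Lemma \ref{lm:cover} is a topological version
of B.~H.~Neumann's covering lemma \cite{Ne}. The argument of Section
\ref{s:hvz} is the usual one for graded algebras, cf.\ \cite{Ma}. The
proof of Lemma \ref{lm:virial} is Weidmann's scaling argument
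\cite{We}, applied to a resolvent. Irreducible representations have
been used for the essential spectrum of $N$-body type operators in
\cite{MP}, and states with a sharp value of an observable are studied
in \cite{Ri,DP}. We are not aware of an earlier proof of the Mourre
estimate by minimizing over such states.

\section{Framework and main results}\label{s:main}

\subsection{The many-body algebra}
Two closed subgroups $X,Y$ of an lca group $G$ are \emph{compatible} if
the addition map $X\times Y\to X+Y$ is open. Then $X+Y$ is locally
compact, hence closed in $G$. Fix a set $\rs$ of lca groups, any two of
which are compatible closed subgroups of some member of $\rs$.

\begin{definition}
A \emph{many-body system} is a subset $\cs\subset\rs$, stable under
intersections of pairs, such that $X/Y$ is not compact whenever
$X,Y\in\cs$ and $X\supsetneq Y$. Each $X\in\cs$ is equipped with a Haar
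measure.
\end{definition}

The set $\cs$ may be infinite, and the groups need not be
$\sigma$-compact. The letters $X,Y,Z,E,F$ denote members of $\cs$. Any
finite number of them are pairwise compatible closed subgroups of one
$G\in\rs$, and $G$ will always denote such a group.

Let $\ch_X=L^2(X)$ and $\ch=\ch_\cs=\bigoplus_{X\in\cs}\ch_X$. An
operator $\ch_Y\to\ch_X$ is regarded as an operator on $\ch$ with a
single block. Let $\rt_{XY}$ be the norm closure of the set of
operators $\ch_Y\to\ch_X$ with kernel $\varphi(x-y)$, where
$\varphi\in\Cc(G)$, or equivalently $\varphi\in\Cc(X+Y)$. These
operators are bounded, see \S\ref{ss:ker}. For $Z\subset X$ let
$\cc_X(Z)$ be $\Co(X/Z)$, acting on $\ch_X$ by multiplication. Set
\[
\rt=\csum_{X,Y}\,\rt_{XY},\qquad
\rt^\circ=\csum_{X\subset Y\text{ or }Y\subset X}\,\rt_{XY},\qquad
\cc=\csum_{Z\subset X}\,\cc_X(Z).
\]
The \emph{Hamiltonian algebra} is $\rc=\rc_\cs=\rt\cdot\rt$. Its
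components are defined by
\[
\rc_{XY}(E)=\rt_{XY}\cdot\cc_Y(E)\quad\text{for }E\subset X\cap Y,
\qquad \rc(E)=\csum_{X,Y\supset E}\,\rc_{XY}(E).
\]
We also put $\rc_{\geq Z}=\csum_{E\supset Z}\,\rc(E)$. It acts in
$\ch_{\geq Z}=\bigoplus_{X\supset Z}\ch_X$. The main result is the
following, cf.\ \cite[Theorems 2.4, 2.5, 4.25, 4.26]{DG}.

\begin{theorem}\label{th:main}
Let $\cs$ be a many-body system.
\begin{enumerate}
\item[(a)] $\rt$ is self-adjoint, $\rc$ is a non-degenerate
$C^*$-algebra on $\ch$, and
$\rc=\rt^\circ\cdot\rt^\circ=\rt\cdot\cc=\cc\cdot\rt$.
\item[(b)] If $E\subset X\cap Y$ and $F\subset Y\cap Z$, then
$\rc_{XY}(E)=\cc_X(E)\cdot\rt_{XY}=\rc_{YX}(E)^*$ and
\begin{equation}\label{eq:prod}
\rc_{XY}(E)\cdot\rc_{YZ}(F)=\rc_{XZ}(E\cap F).
\end{equation}
\item[(c)] $\rc$ is graded by the $C^*$-subalgebras $\rc(E)$. For each
$Z$ there is a unique morphism $\rp_{\geq Z}:\rc\to\rc_{\geq Z}$ which
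is the identity on $\rc(E)$ if $E\supset Z$ and zero on $\rc(E)$
otherwise.
\end{enumerate}
\end{theorem}

\begin{remark}
Our $\rc(E)$ is that of \cite[Theorem 4.26]{DG}. In Theorem 2.5 there
it is written as the product of $\rt$ and $\bigoplus_X\cc_X(E)$, in
either order. That formula must be read with the convention of
\cite[\S4.5]{DG} that the blocks with $E\not\subset X\cap Y$ are set to
zero; see \eqref{eq:tc} below. Note also that (b) exhibits
$\rc_{XY}(E)$ as an imprimitivity bimodule between $\rc_{XX}(E)$ and
$\rc_{YY}(E)$.
\end{remark}

\subsection{The essential spectrum}
If $O\in\cs$, an \emph{atom} is a minimal element of
$\cs\setminus\{O\}$, and $\cs$ is \emph{atomic} if each $X\neq O$
contains an atom. The next statement is \cite[Theorem 2.9]{DG}, for
general groups.

\begin{theorem}\label{th:hvz}
Let $H$ be strictly affiliated to $\rc$. For each $Z$ there is a unique
self-adjoint operator $H_{\geq Z}$ on $\ch_{\geq Z}$ with
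$\varphi(H_{\geq Z})=\rp_{\geq Z}\varphi(H)$ for all
$\varphi\in\Co(\mbr)$. It is strictly affiliated to $\rc_{\geq Z}$. If
$O\in\cs$ and $\cs$ is atomic, then $\Spe(H)$ is the closure of the
union of the sets $\Sp(H_{\geq Z})$ over all atoms $Z$.
\end{theorem}

\subsection{Nonrelativistic Hamiltonians}\label{ss:nr}
Now let $\cs$ be a finite set of subspaces of a Euclidean space, stable
under intersections. For $Y\supset X$ identify $Y/X$ with $Y\ominus X$,
and let $\cs/X=\{Y/X\mid Y\supset X\}$. This is a many-body system
containing $O$, and $\ch_{\geq X}=\ch_X\otimes\ch_{\cs/X}$. Let
$\Delta_X$ be the positive Laplacian of $X$, with $\Delta_O=0$ on
$\ch_O=\mbc$.

\begin{definition}
A self-adjoint operator $H$, bounded from below and strictly affiliated
to $\rc$, is a \emph{nonrelativistic many-body Hamiltonian} if for each
$X\in\cs$
\begin{equation}\label{eq:nr}
H_{\geq X}=\Delta_X\otimes1+1\otimes H_{\cs/X}
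\end{equation}
for some self-adjoint operator $H_{\cs/X}$ on $\ch_{\cs/X}$ bounded
from below.
\end{definition}

The dilation group $W_t=\ee^{itD}$ acts on each $\ch_X$ by
$(W_tu)(x)=\ee^{t\dim X/4}u(\ee^{t/2}x)$, and on direct sums
componentwise. The operator $H$ is \emph{of class $C^1_{\mathrm u}(D)$}
if $t\mapsto W_t^*RW_t$ is $C^1$ in norm for one, and hence every,
resolvent $R=(H+c)^{-1}$. Then $[H,iD]$ is the continuous form on the
domain of $H$ determined, for large real $c$, by
\begin{equation}\label{eq:B}
R[H,iD]R=B,\qquad\text{where}\quad
B:=-\frac{\dd}{\dd t}W_t^*RW_t\Big|_{t=0}.
\end{equation}
The \emph{best Mourre constant} $\hrho(\lambda)$ is the supremum of the
real numbers $a$ such that
\begin{equation}\label{eq:mou}
\theta(H)^*[H,iD]\theta(H)\geq a|\theta(H)|^2+S
\end{equation}
for some $\theta\in\Cc(\mbr)$ with $\theta(\lambda)\neq0$ and some
compact symmetric $S$. The \emph{threshold set} is
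$\tau(H)=\{\lambda\mid\hrho(\lambda)\leq0\}$. The last result is
\cite[Theorems 2.23 and 7.2]{DG}.

\begin{theorem}\label{th:mou}
Let $H$ be a nonrelativistic many-body Hamiltonian of class
$C^1_{\mathrm u}(D)$. Then $\tau(H)$ is closed and countable, and for
all real $\lambda$
\[
\tau(H)=\bigcup_{X\neq O}\ev(H_{\cs/X}),\qquad
\hrho(\lambda)=\lambda-\sup\{\mu\in\tau(H)\mid\mu\leq\lambda\},
\]
where $\sup\emptyset=-\infty$. Eigenvalues of $H$ outside $\tau(H)$
have finite multiplicity and have no accumulation point outside
$\tau(H)$.
\end{theorem}

\section{The many-body $C^*$-algebra}\label{s:alg}

\subsection{Preliminaries}
Compatibility enters through the first lemma, and the non-compactness
of quotients through the second.

\begin{lemma}\label{lm:comp}
If $E,F\subset G$ are compatible and $K\subset G$ is compact, then
$(E+K)\cap(F+K)\subset(E\cap F)+L$ for some compact $L\subset G$.
\end{lemma}

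\begin{proof}
The map $(e,f)\mapsto e-f$ from $E\times F$ onto the closed subgroup
$E+F$ is open. So the compact set $(K-K)\cap(E+F)$ lies in $A-A'$ for
some compact $A\subset E$ and $A'\subset F$. If $e+k=f+k'$ with
$k,k'\in K$, then $e-f=a-a'$ with $a\in A$, $a'\in A'$, hence
$e-a=f-a'\in E\cap F$. Take $L=A+K$.
\end{proof}

\begin{lemma}\label{lm:cover}
If $E_1,\dots,E_n\subsetneq Z$ belong to $\cs$ and $K\subset Z$ is
compact, then $Z\neq\bigcup_j(E_j+K)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose
$Z=\bigcup_{j\leq n}(E_j+K)$. As $Z/E_n$ is not compact, there is
$z\in Z$ outside $E_n+K-K$. Then $z+E_n+K$ misses $E_n+K$, so it lies
in $\bigcup_{j<n}(E_j+K)$. Hence $Z=\bigcup_{j<n}(E_j+K')$ with
$K'=K\cup(K-z)$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:sw}
Let $M$ be a locally compact Hausdorff space. A self-adjoint subalgebra
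$\ca\subset\Cc(M)$ which separates points and vanishes nowhere is dense
in $\Cc(M)$.
\end{lemma}

\begin{proof}
Given $f\in\Cc(M)$, choose $a\in\ca$ strictly positive on the support
of $f$. By the Stone--Weierstrass theorem $f/a\in\Cc(M)$ is a uniform
limit of functions $a_n\in\ca$. Then $aa_n\to f$ in $\Cc(M)$.
\end{proof}

\subsection{Invariant kernels}\label{ss:ker}
For $E\subset X\cap Y$ embed $E$ diagonally in $X\times Y$ and set
\[
\cn_{XY}(E)=\Cc\big((X\times Y)/E\big).
\]
Its elements are the continuous functions on $X\times Y$ such that
$\theta(x+e,y+e)=\theta(x,y)$ for $e\in E$ and such that, for some
compact $K=-K\subset G$,
\begin{equation}\label{eq:supp}
\theta(x,y)\neq0\quad\Longrightarrow\quad x-y\in K\ \text{ and }\
y\in E+K.
\end{equation}
We identify $\theta$ with the operator
$u\mapsto\int_Y\theta(\cdot,y)u(y)\,\dd y$, which maps $\Cc(Y)$ into
$\Cc(X)$. The set $Y\cap(x+K)$ lies in a translate of $Y\cap(K-K)$, so
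its measure is bounded uniformly in $x$. The same holds with $X$ and
$Y$ exchanged. The Schur test therefore gives
$\|\theta\|\leq C_K\sup|\theta|$. Thus convergence in $\cn_{XY}(E)$
implies convergence in operator norm. Clearly
$\cn_{XY}(E)^*=\cn_{YX}(E)$.

\begin{proposition}\label{pr:ker}
If $Z\subset Y$, then $\rt_{XY}\cdot\cc_Y(Z)$ is the norm closure of
$\cn_{XY}(X\cap Z)$.
\end{proposition}

\begin{proof}
The space $\rt_{XY}\cdot\cc_Y(Z)$ is the closed span of the kernels
$\varphi(x-y)\psi(y)$ with $\varphi\in\Cc(G)$ and $\psi\in\Cc(Y/Z)$.
Such a kernel is invariant under $X\cap Z$. Where it is nonzero we have
$x-y\in K$ and $y\in(X+K)\cap(Z+K)$ for a suitable compact $K=-K$. By
Lemma \ref{lm:comp} it belongs to $\cn_{XY}(X\cap Z)$.

Under pointwise multiplication these kernels span a self-adjoint
algebra which vanishes nowhere. If they all agree at $(x,y)$ and
$(x',y')$, then $x-y=x'-y'$ and $y-y'\in Z$, so
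$x-x'=y-y'\in X\cap Z$. Hence they separate the points of
$(X\times Y)/(X\cap Z)$, and Lemma \ref{lm:sw} applies.
\end{proof}

In particular \emph{$\rc_{XY}(E)$ is the norm closure of
$\cn_{XY}(E)$}, so that $\rc_{XY}(E)^*=\rc_{YX}(E)$. Taking $Z=Y$ in
the proposition gives $\rt_{XY}=\rc_{XY}(X\cap Y)$, so that
$\rt_{XY}^*=\rt_{YX}$. The proposition and its adjoint now read
\begin{equation}\label{eq:tc}
\rt_{XY}\cdot\cc_Y(Z)=\rc_{XY}(X\cap Z)\ \text{ if }Z\subset Y,\qquad
\cc_X(Z)\cdot\rt_{XY}=\rc_{XY}(Y\cap Z)\ \text{ if }Z\subset X.
\end{equation}

\begin{proposition}\label{pr:prod}
If $E\subset X\cap Y$ and $F\subset Y\cap Z$, then the operator
products $\theta\eta$ with $\theta\in\cn_{XY}(E)$ and
$\eta\in\cn_{YZ}(F)$ span a dense subspace of $\cn_{XZ}(E\cap F)$.
\end{proposition}

\begin{proof}
Let $N=E\cap F$ and $M=(X\times Y\times Z)/N$, with $N$ embedded
diagonally. The function $\theta(x,y)\eta(y,z)$ is invariant under $N$.
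Where it is nonzero, \eqref{eq:supp} gives $x-y\in K$, $y-z\in K$ and
$y\in(E+K)\cap(F+K)$ for a suitable compact $K$. By Lemma
\ref{lm:comp} it belongs to $\Cc(M)$.

These functions span a self-adjoint algebra which vanishes nowhere. If
they all agree at $(x,y,z)$ and $(x',y',z')$, then $x-x'=y-y'\in E$ and
$y-y'=z-z'\in F$, so the two points have the same class in $M$. By
Lemma \ref{lm:sw} the span is dense in $\Cc(M)$.

The kernel of $\theta\eta$ is obtained from this function by applying
the map
\[
J:\Cc(M)\to\cn_{XZ}(N),\qquad (Jf)(x,z)=\int_Yf(x,y,z)\,\dd y.
\]
This map is well defined and preserves convergence, because the
integration is over a set $Y\cap(x+K)$ with $K$ depending only on the
support of $f$. It is also onto. Indeed, given $\kappa\in\cn_{XZ}(N)$,
choose $g\geq0$ in $\Cc(M)$ with $Jg>0$ on the support of $\kappa$;
then $\kappa=J(g\kappa/Jg)$. So $J$ sends dense subspaces to dense
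subspaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a),(b)]
Part (b) follows from \eqref{eq:tc} and Proposition \ref{pr:prod}. It
shows that each $\rc(E)$ is a $C^*$-algebra and that
$\rc(E)\rc(F)\subset\rc(E\cap F)$. Hence $\rb=\csum_E\,\rc(E)$ is a
$C^*$-algebra. It is non-degenerate, since it contains the convolution
algebras $\rt_{XX}$. By \eqref{eq:tc} we have
$\rb=\rt\cdot\cc=\cc\cdot\rt$. Finally, $\rt\subset\rb$ gives
$\rt\cdot\rt\subset\rb$, while the case
$\rc_{XZ}(E)=\rt_{XE}\cdot\rt_{EZ}$ of \eqref{eq:prod} gives
$\rb\subset\rt^\circ\cdot\rt^\circ$. So
$\rb=\rc=\rt^\circ\cdot\rt^\circ$.
\end{proof}

\subsection{Translations to infinity}
It remains to separate the components.

\begin{proof}[Proof of Theorem \ref{th:main}(c)]
Fix $Z$. By Lemma \ref{lm:cover} there is a net $(z_i)$ in $Z$ which
eventually avoids each set $E+K$, where $E\subsetneq Z$ is in $\cs$ and
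$K\subset Z$ is compact. For $z\in Z$ let $U_z$ act on $\ch_X$ by
$(U_zu)(x)=u(x+z)$ if $X\supset Z$, and by zero otherwise.

Let $\theta\in\cn_{XY}(E)$. The operator $U_z\theta U_z^*$ has kernel
$\theta(x+z,y+z)$ if $Z\subset X\cap Y$, and is zero otherwise. If
$E\supset Z$, it equals $\theta$. Suppose $E\not\supset Z$ and let
$u\in\Cc(Y)$. By \eqref{eq:supp} there is a compact $K$ such that
$U_z\theta U_z^*u=0$ unless $z\in E+K$. By Lemma \ref{lm:comp}, the set
$Z\cap(E+K)$ lies in $(E\cap Z)+L$ for some compact $L\subset Z$. Since
$E\cap Z\subsetneq Z$, we get $U_{z_i}\theta U_{z_i}^*u=0$ eventually.

By density and the bound $\|U_z\|\leq1$, the strong limit
\[
\rp_{\geq Z}T=\mathop{\textup{s-lim}}_i\,U_{z_i}TU_{z_i}^*
\]
exists for every $T\in\rc$. It defines a linear contraction which is
the identity on $\rc(E)$ if $E\supset Z$ and zero on $\rc(E)$
otherwise. These properties determine it, and its range is
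$\rc_{\geq Z}$. It is a morphism, because the $\rc(E)$ are
self-adjoint, $\rc(E)\rc(F)\subset\rc(E\cap F)$, and $E\cap F\supset Z$
if and only if both $E$ and $F$ contain $Z$.

Finally, suppose that a finite sum $\sum_ET_E$ with $T_E\in\rc(E)$
vanishes, but not all its terms do. Let $Z$ be maximal among the $E$
with $T_E\neq0$. Applying $\rp_{\geq Z}$ gives $T_Z=0$, a
contradiction. So the sum of the $\rc(E)$ is direct.
\end{proof}

\section{The essential spectrum}\label{s:hvz}

If $O\in\cs$, then $\cn_{XY}(O)=\Cc(X\times Y)$, and therefore
\begin{equation}\label{eq:K}
\rc(O)=K(\ch).
\end{equation}

\begin{proposition}\label{pr:quot}
Let $O\in\cs$ and let $\cs$ be atomic. Then $T\in\rc$ is compact if and
only if $\rp_{\geq Z}T=0$ for all atoms $Z$.
\end{proposition}

\begin{proof}
By \eqref{eq:K} the maps $\rp_{\geq Z}$ induce a morphism
$\Phi:\rc/K(\ch)\to\prod_{Z\text{ atom}}\rc_{\geq Z}$, and we must show
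that $\Phi$ is injective. Let $\cf\subset\cs$ be finite, contain $O$,
and be stable under intersections. Consider the $C^*$-algebra
$\rc(\cf)=\csum_{E\in\cf}\,\rc(E)$. Choose atoms $Z_1,\dots,Z_n$ such
that each nonzero $E\in\cf$ contains one of them. The bounded map
$Q=\prod_j(1-\rp_{\geq Z_j})$ annihilates $\rc(E)$ for these $E$ and
fixes $\rc(O)$. Hence $Q\rc(\cf)\subset K(\ch)$.

If $T\in\rc(\cf)$ is annihilated by all the $\rp_{\geq Z_j}$, then
$T=QT$ is compact. Thus $\Phi$ is injective, and so isometric, on
$\rc(\cf)/K(\ch)$. The union of these algebras is dense in
$\rc/K(\ch)$, so $\Phi$ is isometric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hvz}]
Applying $\rp_{\geq Z}$ to the definition of strict affiliation shows
that the products $(\rp_{\geq Z}\varphi(H))\,T$ with $T\in\rc_{\geq Z}$
span a dense subspace of $\rc_{\geq Z}$. This algebra is non-degenerate
on $\ch_{\geq Z}$, because it contains $\rt_{XX}$ for $X\supset Z$. So
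$\varphi\mapsto\rp_{\geq Z}\varphi(H)$ is a non-degenerate
representation of $\Co(\mbr)$ on $\ch_{\geq Z}$. It is therefore the
functional calculus of a unique self-adjoint operator $H_{\geq Z}$,
which is strictly affiliated to $\rc_{\geq Z}$.

A function $\varphi\in\Co(\mbr)$ vanishes on $\Spe(H)$ if and only if
$\varphi(H)$ is compact. By Proposition \ref{pr:quot} this holds if and
only if $\varphi$ vanishes on $\Sp(H_{\geq Z})$ for all atoms $Z$.
\end{proof}

\section{The Mourre estimate}\label{s:mou}

In this section $\cs$ is as in \S\ref{ss:nr} and $H$ is as in Theorem
\ref{th:mou}.

\subsection{Irreducible representations}
Let $X\subset E\subset Y\cap Z$. Write points of $Y$ and $Z$ as $x+y$
and $x'+z$, with $x,x'\in X$, $y\in Y/X$, $z\in Z/X$. The kernels in
$\cn_{YZ}(E)$ depend on $x,x'$ only through $x-x'$. By Lemma
\ref{lm:sw}, the products $\varphi(x-x')\eta(y,z)$ with
$\varphi\in\Cc(X)$ and $\eta\in\cn_{Y/X,Z/X}(E/X)$ span a dense
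subspace of $\cn_{YZ}(E)$. So
$\rc(E)=\rt_{XX}\otimes\rc_{\cs/X}(E/X)$. The Fourier transformation on
$X$ turns $\rt_{XX}$ into $\Co(X)$. Using \eqref{eq:K} for $\cs/X$, we
obtain
\begin{equation}\label{eq:fib}
\rc_{\geq X}\cong\Co(X;\rc_{\cs/X}),\qquad
\rc(X)\cong\Co(X;K(\ch_{\cs/X})).
\end{equation}
For $k\in X$ define a representation of $\rc$ on $\ch_{\cs/X}$ by
\[
\pi_{X,k}(T)=(\rp_{\geq X}T)(k).
\]

\begin{lemma}\label{lm:irr}
Every nonzero irreducible representation of $\rc$ is unitarily
equivalent to some $\pi_{X,k}$. The representation $\pi_{X,k}$
annihilates $\rc\cap K(\ch)$ if and only if $X\neq O$.
\end{lemma}

\begin{proof}
Let $\pi$ be nonzero and irreducible, and let $X$ be minimal such that
$\pi(\rc(X))\neq0$. Then $\rj=\csum_{E\subset X}\,\rc(E)$ is an ideal
and $\pi(\rj)=\pi(\rc(X))\neq0$. So $\pi$ is irreducible on $\rc(X)$.
By \eqref{eq:fib} we may assume that $\pi=\pi_{X,k}$ on $\rc(X)$ for
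some $k$. Both representations vanish on $\rc(E)$ for $E\subsetneq X$,
so they agree on $\rj$. For $T\in\rc$ and $S\in\rj$ we get
$\pi(T)\pi(S)=\pi_{X,k}(TS)=\pi_{X,k}(T)\pi(S)$. As $\pi(\rj)$ is
non-degenerate, $\pi=\pi_{X,k}$.

If $O\in\cs$, the last assertion follows from \eqref{eq:K}, since
$\pi_{O,0}$ is the identity representation. If $O\notin\cs$, every
$T\in\rc$ commutes with the translations $U_z$ by the nonzero space
$\min\cs$. These tend weakly to zero as $z\to\infty$, so
$\rc\cap K(\ch)=0$.
\end{proof}

\subsection{The virial theorem}
Fix $\lambda\in\mbr$ and choose $c$ with $H+c\geq1$ and
$\lambda+c\geq1$. Let $R=(H+c)^{-1}\in\rc$ and $s=(\lambda+c)^{-1}$. By
\eqref{eq:nr},
\begin{equation}\label{eq:piR}
\pi_{X,k}(R)=(|k|^2+H_{\cs/X}+c)^{-1}.
\end{equation}
Indeed, both sides are norm continuous in $k$ and represent the
operator $(H_{\geq X}+c)^{-1}$.

Dilations preserve each kernel space $\cn_{YZ}(E)$. So
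$T\mapsto W_t^*TW_t$ preserves each $\rc(E)$ and commutes with
$\rp_{\geq X}$. On $\ch_X\otimes\ch_{\cs/X}$ the dilation is
$W_t\otimes W_t$, and the first factor multiplies momenta by
$\ee^{t/2}$. Hence
\begin{equation}\label{eq:cov}
\pi_{X,k}(W_t^*TW_t)=W_t^*\,\pi_{X,\ee^{t/2}k}(T)\,W_t,\qquad T\in\rc.
\end{equation}
The derivative in \eqref{eq:B} exists in norm, so $B=B^*\in\rc$.

\begin{lemma}\label{lm:virial}
If $H_{\cs/X}u=\mu u$ and $\|u\|=1$, then
$\braket{u}{\pi_{X,k}(B)u}=|k|^2(|k|^2+\mu+c)^{-2}$.
\end{lemma}

\begin{proof}
Let $r_t=\pi_{X,\ee^{t/2}k}(R)$. By \eqref{eq:piR} it is self-adjoint
and $r_tu=\alpha(t)u$, with $\alpha(t)=(\ee^t|k|^2+\mu+c)^{-1}$.
Therefore
\begin{equation}\label{eq:vir}
\braket{W_t^*u}{(W_t^*r_tW_t-r_0)u}
=(\alpha(t)-\alpha(0))\braket{u}{W_tu}.
\end{equation}
By \eqref{eq:cov}, $t^{-1}(W_t^*r_tW_t-r_0)\to-\pi_{X,k}(B)$ in norm as
$t\to0$. Dividing \eqref{eq:vir} by $t$ and passing to the limit gives
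$\braket{u}{\pi_{X,k}(B)u}=-\alpha'(0)$.
\end{proof}

\subsection{Proof of the Mourre estimate}
Let $\ra$ be the $C^*$-algebra obtained by adjoining a unit to
$\rc/(\rc\cap K(\ch))$. We keep the letters $R,B$ for their classes in
$\ra$. Let $\Sigma$ be the set of states $\omega$ of $\ra$ with
$\omega((R-s)^2)=0$. Equivalently, the GNS vector of $\omega$ is an
eigenvector of $R$ with eigenvalue $s$.

\begin{proposition}\label{pr:min}
We have $s^2\hrho(\lambda)=\inf_{\omega\in\Sigma}\omega(B)$. If
$\Sigma\neq\emptyset$, the infimum is attained at a pure state of
$\ra$.
\end{proposition}

\begin{proof}
In \eqref{eq:mou} we may assume that $\theta$ is supported in
$]-c,\infty[$. Write $(H+c)\theta(H)=f(R)$, where
$f(x)=x^{-1}\theta(x^{-1}-c)$. Then $f$ ranges over the functions in
$\Cc(]0,\infty[)$ with $f(s)\neq0$. A bounded self-adjoint operator
dominates a compact symmetric one exactly when its negative part is
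compact. So \eqref{eq:mou} holds for some $S$ if and only if
\begin{equation}\label{eq:pos}
f(R)^*(B-aR^2)f(R)\geq0\quad\text{in }\ra.
\end{equation}
The value of $\omega\in\Sigma$ on the left side is
$|f(s)|^2(\omega(B)-as^2)$. This proves
$s^2\hrho(\lambda)\leq\inf_\Sigma\omega(B)$.

Conversely, let $a>\hrho(\lambda)$. Choose such functions $f_n$
supported in $[s-1/n,s+1/n]$. Since \eqref{eq:pos} fails for $f_n$,
some state $\sigma_n$ is strictly negative on its left side. The
positive functional $T\mapsto\sigma_n(f_n(R)^*Tf_n(R))$ is then
nonzero. Normalizing it gives a state $\omega_n$ with
\[
\omega_n(B-aR^2)<0,\qquad \omega_n((R-s)^2)\leq n^{-2}.
\]
Any weak$^*$ cluster point $\omega$ of $(\omega_n)$ lies in $\Sigma$
and satisfies $\omega(B)\leq as^2$. This proves the reverse inequality.

The set $\Sigma$ is a compact face of the state space, because
$(R-s)^2\geq0$. If it is not empty, the minimizers of $\omega(B)$ on
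$\Sigma$ form a nonempty compact face too. By the Krein--Milman theorem
this face has an extreme point, which is a pure state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mou}]
Put $\Theta=\bigcup_{X\neq O}\ev(H_{\cs/X})$. Let $\mu\in\Theta$ and
$\mu\leq\lambda$. Choose $X\neq O$, a unit vector $u$ with
$H_{\cs/X}u=\mu u$, and $k\in X$ with $|k|^2=\lambda-\mu$. By Lemma
\ref{lm:irr}, $\pi_{X,k}$ defines a unital representation of $\ra$. The
state
\begin{equation}\label{eq:state}
\omega(T)=\braket{u}{\pi_{X,k}(T)u}
\end{equation}
belongs to $\Sigma$ by \eqref{eq:piR}, and $\omega(B)=s^2(\lambda-\mu)$
by Lemma \ref{lm:virial}.

Every pure state in $\Sigma$ has this form. Indeed, its GNS
representation is irreducible, and does not vanish on $R$ because
$s\neq0$. By Lemma \ref{lm:irr} it is equivalent to some $\pi_{X,k}$
with $X\neq O$. The GNS vector satisfies $\pi_{X,k}(R)u=su$, which by
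\eqref{eq:piR} means $H_{\cs/X}u=(\lambda-|k|^2)u$.

Proposition \ref{pr:min} now gives
\[
\hrho(\lambda)=\inf\{\lambda-\mu\mid\mu\in\Theta,\ \mu\leq\lambda\},
\]
and the infimum is attained whenever the set is not empty. Hence
$\hrho(\lambda)\leq0$ if and only if $\lambda\in\Theta$. As $\lambda$
was arbitrary, $\tau(H)=\Theta$, and the formula for $\hrho$ follows.
The set $\Theta$ is countable, since $\cs$ is finite and the Hilbert
spaces are separable. It is closed, since an estimate \eqref{eq:mou}
with $a>0$ shows that $\hrho>0$ on the open set where $\theta\neq0$.

Finally, suppose that $Hu_n=\lambda_nu_n$ for an orthonormal sequence
$(u_n)$ and that $\lambda_n\to\lambda\notin\tau(H)$. The computation
\eqref{eq:vir} with $r_t=R$ gives $\braket{u_n}{Bu_n}=0$. Taking the
expectation in $u_n$ of an estimate \eqref{eq:mou} with $a>0$, we get
\[
0\geq a|\theta(\lambda_n)|^2+\braket{u_n}{Su_n}
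\longrightarrow a|\theta(\lambda)|^2>0.
\]
This contradiction proves the assertion about eigenvalues.
\end{proof}

\end{document}
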